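\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\f}{\varphi}
\newcommand{\G}{\Gamma}
\newcommand{\ri}{{\rm i}}
\newcommand{\bS}{\boldsymbol S}
\newcommand{\Bes}{B_{\infty,1}^1}
\newcommand{\dg}{\mathfrak D}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Functions of almost commuting operators]{Functions of almost commuting operators: a short proof of the extended Helton--Howe trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Aleksandrov and Peller proved that if $A$ and $B$ are self-adjoint operators with trace class commutator and $\f,\psi$ lie in the Besov class $\Bes(\R^2)$, then $[\f(A,B),\psi(A,B)]$ is of trace class and its trace is given by the Helton--Howe formula. We prove this theorem, with its trace norm estimates, without triple operator integrals or Haagerup tensor products. The tools are the Cauchy formula and the Cauchy--Schwarz inequality. The same argument shows that $\f(A,B)\psi(A,B)-(\f\psi)(A,B)$ is of trace class, which answers a question of Aleksandrov and Peller.
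\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{intro}

The aim of this paper is to give a short proof of the main result of \cite{AP1} on functions of almost commuting operators. All operators below are bounded operators on Hilbert space. Self-adjoint operators $A$ and $B$ are said to {\it almost commute} when $[A,B]=AB-BA$ lies in the trace class $\bS_1$.

For a polynomial $\f(x,y)=\sum a_{jk}x^jy^k$, put $\f(A,B)=\sum a_{jk}A^jB^k$. The classical theorem of Helton and Howe \cite{HH}, combined with the work of Pincus and Carey (see \cite{Pi}, \cite{CP}, \cite{Cl}), attaches to each almost commuting pair a compactly supported function $g\in L^1(\R^2)$, the {\it principal function}, such that
\begin{equation}
\label{HH}
\trace\big(\ri\,[\f(A,B),\psi(A,B)]\big)
=\frac1{2\pi}\iint_{\R^2}\left(\frac{\partial\f}{\partial x}\frac{\partial\psi}{\partial y}
-\frac{\partial\f}{\partial y}\frac{\partial\psi}{\partial x}\right)g\,dx\,dy
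\end{equation}
for all {\it polynomials} $\f$ and $\psi$. This identity determines $g$.

Formula \eqref{HH} was carried over to successively larger classes of functions in \cite{HH}, \cite{CP} and \cite{Pe2}. It was also shown in \cite{Pe2} that the class of all $C^1$ functions is too large. The theorem of Aleksandrov and Peller \cite{AP1} says that on the Besov class $\Bes(\R^2)$ the calculus $\f\mapsto\f(A,B)$ has the following properties:

\smallskip

{\it
{\rm(i)} it is linear;

{\rm(ii)} it sends a product $u(x)v(y)$ to $u(A)v(B)$;

{\rm(iii)} $\big\|[\f(A,B),\psi(A,B)]\big\|_{\bS_1}\le\const\|\f\|_{\Bes}\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}$;

{\rm(iv)} formula \eqref{HH} is valid for all $\f,\psi\in\Bes(\R^2)$.
}

\smallskip

The substance is in (iii) and (iv). The proof in \cite{AP1} starts from triple operator integrals with integrands in the Haagerup tensor product \cite{JTT}. It defines two further kinds of triple operator integrals by duality. It then uses the sampling expansion and the matrix estimate of \cite{ANP} to show that the divided differences of $\f$ are admissible integrands, and it finally invokes \eqref{HH} for $C^\infty$ functions. The survey \cite{Pe3} and the recent extensions to Schatten classes \cite{Pe4} and to unitary operators \cite{AP2} rest on the same triple operator integrals.

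None of this is needed here. For a polynomial $p$, the Cauchy formula expresses $[p(A,B),Q]$ as a contour integral of
$$
(z-A)^{-1}[A,Q](z-A)^{-1}\,p(z,B)
$$
plus a symmetric term. The operator $B$ enters this expression only through the outer factor $p(z,B)$, which can be estimated in the operator norm and discarded. What remains involves a single self-adjoint operator and is handled by the Cauchy--Schwarz inequality. A Besov function is a series of polynomials for which the resulting bounds are summable. In particular, we use \eqref{HH} only for polynomials.

The ingredients have a history. The closest argument is the short proof, due to Frank and Pushnitski \cite[\S\,2]{FP}, of Peller's trace class theorem \cite{Pe1} for $f(A)-f(B)$. It combines Dyn'kin's pseudoanalytic extension (see \cite{D}) with the resolvent identity and a decomposition of the perturbation into rank one operators. Lemma \ref{res} below is an estimate of the same kind on a closed curve; square integrals of resolvents go back at least to Kato \cite{K}. Lemma \ref{exp} is a variant of the standard description of Besov classes by analytic approximation, and resolvent integrals are a familiar tool in Besov functional calculi \cite{V}, \cite{BGT}. The deduction of (iii) from an estimate for commutators with a general operator $Q$ is taken from \cite{AP1}. Our contribution is the observation that the one-variable resolvent method suffices for two noncommuting operators.

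Definitions are collected in \S\,\ref{Pre}, and \S\,\ref{lemmas} contains the two lemmas. Property (iii) is proved in \S\,\ref{comm} and property (iv) in \S\,\ref{trace}, which completes the proof of the theorem.

The last two sections are supplements. In \S\,\ref{triple} we recover the representation of commutators by triple operator integrals given in \cite{AP1}. In \S\,\ref{problem} we solve Problem 1 of that paper.

\section{Preliminaries}
\label{Pre}

Throughout, $\const$ denotes an absolute constant.

\medskip

{\bf 2.1. The Besov class.}
Take a smooth function $w\ge0$ supported in $[1/2,2]$ with $\sum_{n\in\Z}w(2^{-n}t)=1$ for $t>0$. For a tempered distribution $\f$ on $\R^2$, let $\f_n$ be defined by $\widehat{\f_n}(\xi)=w(2^{-n}|\xi|)\widehat\f(\xi)$. As in \cite{AP1}, the class $\Bes(\R^2)$ consists of those $\f$ for which
$$
\|\f\|_{\Bes}=\sum_{n\in\Z}2^n\|\f_n\|_{L^\infty}<\infty
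\qquad\text{and}\qquad
\nabla\f=\sum_{n\in\Z}\nabla\f_n .
$$
The last series converges uniformly by Bernstein's inequality. Hence $\f\in C^1$ and
\begin{equation}
\label{LP}
\f=\f(0)+\sum_{n\in\Z}\big(\f_n-\f_n(0)\big)
\end{equation}
pointwise. Since $\widehat{\f_n}$ is supported in the disc $|\xi|\le2^{n+1}$, the Paley--Wiener--Schwartz theorem (see \cite[Theorem 7.23 and Ch.~7, Exercise 15]{R}) shows that $\f_n$ extends to an entire function satisfying
\begin{equation}
\label{PW}
|\f_n(\zeta)|\le\|\f_n\|_{L^\infty}\exp\big(2^{n+1}|\im\zeta|\big),\qquad\zeta\in\C^2 .
\end{equation}

\medskip

{\bf 2.2. Functions of two self-adjoint operators.}
Given self-adjoint operators $A$ and $B$, we fix an interval $J=[-M,M]$, $M>0$, that contains their spectra. Let $V$ be the Banach algebra of functions on $J^2$ of the form
$$
f(x,y)=\sum_ku_k(x)v_k(y),\qquad u_k,v_k\in C(J),\qquad\sum_k\|u_k\|_\infty\|v_k\|_\infty<\infty,
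$$
normed by the infimum of the last sum. For $f\in V$, one sets
$$
f(A,B)=\sum_ku_k(A)v_k(B),\qquad\text{so that}\qquad\|f(A,B)\|\le\|f\|_V.
$$
The sum does not depend on the representation of $f$: this is clear for operators with finite spectra, and the general case follows by norm approximation. It equals the double operator integral $\iint f\,dE_A\,dE_B$ of \cite{BS}, which is the definition of $f(A,B)$ in \cite{AP1}. Properties (i) and (ii) are immediate. Lemma \ref{exp} will show that functions in $\Bes(\R^2)$ restrict to elements of $V$.

\section{Resolvents and polynomial expansions}
\label{lemmas}

For $\delta>0$, put $K_\delta=\{z\in\C:\dist(z,J)\le\delta\}$, and let $\G_\delta$ be the positively oriented boundary of $K_\delta$. It consists of two horizontal segments and two semicircles of radius $\delta$. We write $R_A(z)=(zI-A)^{-1}$, and for an entire function $f$ on $\C^2$ we put
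$$
N_\delta(f)=\frac1\delta\max_{K_\delta\times K_\delta}|f|.
$$

\begin{lem}
\label{res}
If $A$ is self-adjoint with spectrum in $J$ and $T\in\bS_1$, then
$$
\frac1{2\pi}\int_{\G_\delta}\big\|R_A(z)TR_A(z)\big\|_{\bS_1}|dz|\le\frac2\delta\,\|T\|_{\bS_1}.
$$
\end{lem}

\begin{proof}
For $x\in J$, we have
\begin{equation}
\label{scalar}
\frac1{2\pi}\int_{\G_\delta}\frac{|dz|}{|z-x|^2}
\le\frac1{2\pi}\left(2\int_\R\frac{dt}{t^2+\delta^2}+\frac{2\pi\delta}{\delta^2}\right)=\frac2\delta .
\end{equation}
By the spectral theorem, $\frac1{2\pi}\int_{\G_\delta}\|R_A(z)u\|^2|dz|\le\frac2\delta\|u\|^2$ for every vector $u$. If $T=(\cdot,v)u$ has rank one, then, $R_A(z)$ being normal,
$$
\big\|R_A(z)TR_A(z)\big\|_{\bS_1}=\|R_A(z)u\|\,\|R_A(z)v\|,
$$
and the Cauchy--Schwarz inequality gives the result. For general $T$, sum over its Schmidt expansion.
\end{proof}

\begin{lem}
\label{exp}
For each $\f\in\Bes(\R^2)$, there are polynomials $p_j$ and numbers $\delta_j\in(0,M]$ such that
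\begin{equation}
\label{series}
\f=\f(0)+\sum_jp_j\quad\text{on }J^2
\qquad\text{and}\qquad
\sum_jN_{\delta_j}(p_j)\le\const\|\f\|_{\Bes}.
\end{equation}
The series $\sum_jp_j$ converges absolutely in $C^1(J^2)$ and in $V$.
\end{lem}

\begin{proof}
Fix $n\in\Z$, and put $f=\f_n-\f_n(0)$ and $\delta=\min(M,2^{-n})$. By \eqref{PW}, we have $|f(\zeta)|\le c\|\f_n\|_{L^\infty}$ for $|\im\zeta|\le3\cdot2^{-n}$, where $c=1+e^6$. It follows that
$$
N_\delta(f)\le c\,2^n\|\f_n\|_{L^\infty}.
$$
This is immediate if $\delta=2^{-n}$. If $\delta=M<2^{-n}$, then $|\zeta|\le3\delta$ on $K_\delta\times K_\delta$, and we apply the Schwarz lemma to $f$ in the ball $|\zeta|<3\cdot2^{-n}$.

Put $t_0=0$, and choose Taylor polynomials $t_k$ of $f$ with $N_\delta(f-t_k)\le2^{-k}N_\delta(f)$. Then $f=\sum_{k\ge1}(t_k-t_{k-1})$ on $J^2$ and $\sum_{k\ge1}N_\delta(t_k-t_{k-1})\le3N_\delta(f)$. Doing this for every term of \eqref{LP} and enumerating all the differences, we obtain \eqref{series}.

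It remains to bound the two norms of a polynomial $p$ by $N_\delta(p)$ when $\delta\le M$. On $J^2$ we have $|p|\le MN_\delta(p)$, and both partial derivatives of $p$ are at most $N_\delta(p)$ in modulus by Cauchy's inequality. The formula
$$
p(x,y)=\frac1{2\pi\ri}\int_{\G_\delta}(z-x)^{-1}p(z,y)\,dz,
$$
whose integrand is a continuous $V$-valued function of $z$ of norm at most $N_\delta(p)$, gives $\|p\|_V\le\frac1{2\pi}(4M+2\pi\delta)N_\delta(p)\le2MN_\delta(p)$.
\end{proof}

In particular, $\f(A,B)$ is defined, and
\begin{equation}
\label{opseries}
\f(A,B)=\f(0)I+\sum_jp_j(A,B),
\end{equation}
the series being absolutely convergent in the operator norm.

\section{Commutator estimates}
\label{comm}

In the first theorem, which is the estimate of \cite[Theorem 4.1]{AP1}, nothing is assumed about $[A,B]$.

\begin{thm}
\label{Q}
Suppose that $A$ and $B$ are self-adjoint and that $Q$ is an operator for which $[A,Q]$ and $[B,Q]$ lie in $\bS_1$. Then for every $\f\in\Bes(\R^2)$, the commutator $[\f(A,B),Q]$ lies in $\bS_1$, and
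$$
\big\|[\f(A,B),Q]\big\|_{\bS_1}\le\const\|\f\|_{\Bes}
\Big(\big\|[A,Q]\big\|_{\bS_1}+\big\|[B,Q]\big\|_{\bS_1}\Big).
$$
\end{thm}

\begin{proof}
Since $[R_A(z),Q]=R_A(z)[A,Q]R_A(z)$, the Cauchy formula gives
\begin{equation}
\label{power}
[A^a,Q]=\frac1{2\pi\ri}\int_{\G_\delta}z^aR_A(z)[A,Q]R_A(z)\,dz,\qquad a=0,1,2,\dots,
\end{equation}
and likewise for $B$. Now $[A^aB^b,Q]=[A^a,Q]B^b+A^a[B^b,Q]$. By linearity, every polynomial $p$ satisfies
\begin{align*}
[p(A,B),Q]={}&\frac1{2\pi\ri}\int_{\G_\delta}R_A(z)[A,Q]R_A(z)\,p(z,B)\,dz\\
&+\frac1{2\pi\ri}\int_{\G_\delta}p(A,z)\,R_B(z)[B,Q]R_B(z)\,dz.
\end{align*}
The integrands are continuous $\bS_1$-valued functions. For $z\in\G_\delta$, the operators $p(z,B)$ and $p(A,z)$ are functions of one self-adjoint operator, so their norms are at most $\delta N_\delta(p)$. Lemma \ref{res} now yields
\begin{equation}
\label{key}
\big\|[p(A,B),Q]\big\|_{\bS_1}\le2N_\delta(p)
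\Big(\big\|[A,Q]\big\|_{\bS_1}+\big\|[B,Q]\big\|_{\bS_1}\Big).
\end{equation}
By \eqref{opseries}, $[\f(A,B),Q]=\sum_j[p_j(A,B),Q]$. By \eqref{key} and \eqref{series}, this series converges absolutely in $\bS_1$ and obeys the required bound.
\end{proof}

Property (iii), that is, the estimate of \cite[Theorem 4.2]{AP1}, follows at once.

\begin{thm}
\label{main}
If self-adjoint operators $A$ and $B$ almost commute and $\f,\psi\in\Bes(\R^2)$, then $[\f(A,B),\psi(A,B)]\in\bS_1$ and
$$
\big\|[\f(A,B),\psi(A,B)]\big\|_{\bS_1}\le\const\|\f\|_{\Bes}\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}.
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{Q} to $\psi$ with $Q=A$ and with $Q=B$, and then to $\f$ with $Q=\psi(A,B)$.
\end{proof}

\section{The Helton--Howe trace formula for Besov functions}
\label{trace}

We now prove property (iv), which is \cite[Theorem 5.1]{AP1}.

\begin{thm}
\label{tr}
If self-adjoint operators $A$ and $B$ almost commute and $g$ is their principal function, then \eqref{HH} holds for all $\f,\psi\in\Bes(\R^2)$.
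\end{thm}

\begin{proof}
Take $J$ so large that $J^2$ contains the support of $g$. Expand $\f=\f(0)+\sum_jp_j$ and $\psi=\psi(0)+\sum_kq_k$ by Lemma \ref{exp}, with parameters $\delta_j$ and $\varepsilon_k$. Three applications of \eqref{key}, as in the preceding proof, give
$$
\big\|[p_j(A,B),q_k(A,B)]\big\|_{\bS_1}\le8N_{\delta_j}(p_j)N_{\varepsilon_k}(q_k)\big\|[A,B]\big\|_{\bS_1}.
$$
Hence the series $\sum_{j,k}[p_j(A,B),q_k(A,B)]$ converges absolutely in $\bS_1$. By \eqref{opseries}, its sum is $[\f(A,B),\psi(A,B)]$. Since the two expansions converge absolutely in $C^1(J^2)$, the Jacobians of the pairs $(p_j,q_k)$ sum, uniformly on $J^2$, to the Jacobian of $(\f,\psi)$. Write \eqref{HH} for each pair of polynomials $(p_j,q_k)$ and sum over $j$ and $k$.
\end{proof}

\section{Triple operator integrals}
\label{triple}

Besides the estimates, Theorems 4.1 and 4.2 of \cite{AP1} contain a formula for the commutators in terms of triple operator integrals. We show that it also follows from \S\,\ref{lemmas}. The preceding sections do not depend on this one.

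Let $\mathcal H_1$ be the space of functions on $J^3$ of the form
$$
\Psi(x_1,x_2,x_3)=\sum_{k,l}\alpha_k(x_1)\beta_l(x_2)\gamma_{kl}(x_3),
$$
where $\alpha$ and $\beta$ are bounded Borel functions with values in $\ell^2$, and $\gamma$ is a matrix function with Borel entries that is bounded in the norm of operators on $\ell^2$. The norm of $\Psi$ is the infimum of the products of the three supremum norms. Define $\mathcal H_2$ similarly, with the matrix factor depending on $x_1$ and the vector factors on $x_2$ and $x_3$. These are the Haagerup-like tensor products of the first and second kind. Taking direct sums of representations shows that they are complete.

The integrals that occur in the formula are
\begin{align*}
W_1(\Psi,T)&=\iiint\Psi\,dE_A(x_1)\,T\,dE_A(x_2)\,dE_B(x_3),\qquad\Psi\in\mathcal H_1,\\
W_2(\Psi,T)&=\iiint\Psi\,dE_A(x_1)\,dE_B(x_2)\,T\,dE_B(x_3),\qquad\Psi\in\mathcal H_2.
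\end{align*}
For fixed $T\in\bS_1$, they are by construction \cite[\S\,3]{AP1} bounded linear maps into $\bS_1$ that send $\alpha(x_1)\beta(x_2)\gamma(x_3)$ to $\alpha(A)T\beta(A)\gamma(B)$ and to $\alpha(A)\beta(B)T\gamma(B)$, respectively. We need nothing else about them. Put
$$
\dg^{[1]}\f(x_1,x_2,y)=\frac{\f(x_1,y)-\f(x_2,y)}{x_1-x_2},\qquad
\dg^{[2]}\f(x,y_1,y_2)=\frac{\f(x,y_1)-\f(x,y_2)}{y_1-y_2},
$$
with partial derivatives on the diagonals.

\begin{thm}
Under the hypotheses of Theorem \ref{Q}, we have $\dg^{[1]}\f\in\mathcal H_1$ and $\dg^{[2]}\f\in\mathcal H_2$, with norms at most $\const\|\f\|_{\Bes}$, and
\begin{equation}
\label{toi}
[\f(A,B),Q]=W_1\big(\dg^{[1]}\f,[A,Q]\big)+W_2\big(\dg^{[2]}\f,[B,Q]\big).
\end{equation}
If $A$ and $B$ almost commute, this applies to $Q=\psi(A,B)$ for every $\psi\in\Bes(\R^2)$.
\end{thm}

\begin{proof}
On $\G_\delta$, put $d\mu=|dz|/2\pi$ and write $dz=\ri\nu(z)|dz|$, where $|\nu|=1$. For a polynomial $p$, the Cauchy formula gives
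$$
\dg^{[1]}p(x_1,x_2,y)=\int_{\G_\delta}\frac{p(z,y)\nu(z)}{(z-x_1)(z-x_2)}\,d\mu(z).
$$
Fix an orthonormal basis of $L^2(\mu)$ consisting of real functions. Let $\alpha(x)=\beta(x)$ be the coefficient sequence of $z\mapsto(z-x)^{-1}$, and let $\gamma(y)$ be the matrix of multiplication by $p(\cdot,y)\nu$. This represents $\dg^{[1]}p$ in $\mathcal H_1$, and \eqref{scalar} gives $\|\dg^{[1]}p\|_{\mathcal H_1}\le2N_\delta(p)$. By symmetry, $\|\dg^{[2]}p\|_{\mathcal H_2}\le2N_\delta(p)$.

By Lemma \ref{exp}, $\dg^{[m]}\f=\sum_j\dg^{[m]}p_j$ for $m=1,2$, both pointwise and with absolute convergence in $\mathcal H_m$. This gives the norm bounds. For the monomial $x^ay^b$, the two terms on the right of \eqref{toi} are $[A^a,Q]B^b$ and $A^a[B^b,Q]$. So \eqref{toi} holds for each $p_j$, and we sum over $j$.
\end{proof}

\section{A problem of Aleksandrov and Peller}
\label{problem}

Problem 1 of \cite{AP1} asks whether the calculus is {\it almost multiplicative} on $\Bes(\R^2)$, in the sense that $\f(A,B)\psi(A,B)-(\f\psi)(A,B)\in\bS_1$. Here $(\f\psi)(A,B)$ is defined because $V$ is an algebra. In \cite{Pe4} and \cite{AP2} the words ``multiplicative modulo $\bS_p$'' refer to the weaker assertion about commutators. The answer to the problem is affirmative.

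\begin{thm}
If self-adjoint operators $A$ and $B$ almost commute and $\f,\psi\in\Bes(\R^2)$, then $\f(A,B)\psi(A,B)-(\f\psi)(A,B)\in\bS_1$ and
$$
\big\|\f(A,B)\psi(A,B)-(\f\psi)(A,B)\big\|_{\bS_1}
\le\const\|\f\|_{\Bes}\|\psi\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}.
$$
\end{thm}

\begin{proof}
Put $X=\f(A,B)$, and for $f\in V$ put $D(f)=Xf(A,B)-(\f f)(A,B)$. The map $D$ is linear, vanishes on constants, and is continuous from $V$ to the operator norm. For $q(x,y)=x^ay^b$, we have $(\f q)(A,B)=A^aXB^b$, so $D(q)=[X,A^a]B^b$. By \eqref{power} and linearity, every polynomial $q$ satisfies
$$
D(q)=\frac1{2\pi\ri}\int_{\G_\delta}R_A(z)[X,A]R_A(z)\,q(z,B)\,dz .
$$
Lemma \ref{res} and Theorem \ref{Q} with $Q=A$ give
$$
\|D(q)\|_{\bS_1}\le2N_\delta(q)\big\|[X,A]\big\|_{\bS_1}
\le\const N_\delta(q)\|\f\|_{\Bes}\big\|[A,B]\big\|_{\bS_1}.
$$
Now sum over the expansion of $\psi$ provided by Lemma \ref{exp}.
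\end{proof}

\begin{thebibliography}{ANP}

\bibitem[ANP]{ANP} {\sc A.B. Aleksandrov, F.L. Nazarov} and {\sc V.V. Peller}, {\em Functions of noncommuting self-adjoint operators under perturbation and estimates of triple operator integrals}, Adv. Math. {\bf295} (2016), 1--52.

\bibitem[AP1]{AP1} {\sc A.B. Aleksandrov} and {\sc V.V. Peller}, {\em Functions of almost commuting operators and an extension of the Helton--Howe trace formula}, J. Funct. Anal. {\bf271} (2016), 3300--3322; arXiv:1508.04702.

\bibitem[AP2]{AP2} {\sc A.B. Aleksandrov} and {\sc V.V. Peller}, {\em Functions of $\bS_p$-almost commuting unitary operators and contractions. An extension of the Carey--Pincus trace formula}, arXiv:2611.01149.

\bibitem[BGT]{BGT} {\sc C. Batty, A. Gomilko} and {\sc Yu. Tomilov}, {\em A Besov algebra calculus for generators of operator semigroups and related norm-estimates}, Math. Ann. {\bf379} (2021), 23--93.

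\bibitem[BS]{BS} {\sc M.Sh. Birman} and {\sc M.Z. Solomyak}, {\em Double Stieltjes operator integrals}, Problems of Math. Phys., Leningrad. Univ. {\bf1} (1966), 33--67 (Russian).

\bibitem[CP]{CP} {\sc R.W. Carey} and {\sc J.D. Pincus}, {\em Mosaics, principal functions, and mean motion in von Neumann algebras}, Acta Math. {\bf138} (1977), 153--218.

\bibitem[Cl]{Cl} {\sc K. Clancey}, {\em Seminormal operators}, Lecture Notes in Math. {\bf742}, Springer, 1979.

\bibitem[D]{D} {\sc E.M. Dyn'kin}, {\em The pseudoanalytic extension}, J. Anal. Math. {\bf60} (1993), 45--70.

\bibitem[FP]{FP} {\sc R.L. Frank} and {\sc A. Pushnitski}, {\em Trace class conditions for functions of Schr\"odinger operators}, Comm. Math. Phys. {\bf335} (2015), 477--496; arXiv:1402.0763.

\bibitem[HH]{HH} {\sc J.W. Helton} and {\sc R. Howe}, {\em Integral operators: commutators, traces, index, and homology}, Lecture Notes in Math. {\bf345}, Springer, 1973, 141--209.

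\bibitem[JTT]{JTT} {\sc K. Juschenko, I.G. Todorov} and {\sc L. Turowska}, {\em Multidimensional operator multipliers}, Trans. Amer. Math. Soc. {\bf361} (2009), 4683--4720.

\bibitem[K]{K} {\sc T. Kato}, {\em Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. {\bf162} (1966), 258--279.

\bibitem[Pe1]{Pe1} {\sc V.V. Peller}, {\em Hankel operators in the perturbation theory of unitary and self-adjoint operators}, Funct. Anal. Appl. {\bf19} (1985), 111--123.

\bibitem[Pe2]{Pe2} {\sc V.V. Peller}, {\em Functional calculus for a pair of almost commuting selfadjoint operators}, J. Funct. Anal. {\bf112} (1993), 325--345.

\bibitem[Pe3]{Pe3} {\sc V.V. Peller}, {\em Besov spaces in operator theory}, Russian Math. Surveys {\bf79}:1 (2024), 1--52.

\bibitem[Pe4]{Pe4} {\sc V.V. Peller}, {\em Commutator estimates for functions of noncommuting self-adjoint operators}, arXiv:2608.16731.

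\bibitem[Pi]{Pi} {\sc J.D. Pincus}, {\em Commutators and systems of singular integral equations, I}, Acta Math. {\bf121} (1968), 219--249.

\bibitem[R]{R} {\sc W. Rudin}, {\em Functional analysis}, 2nd ed., McGraw-Hill, 1991.

\bibitem[V]{V} {\sc P. Vitse}, {\em A Besov class functional calculus for bounded holomorphic semigroups}, J. Funct. Anal. {\bf228} (2005), 245--269.

\end{thebibliography}

\end{document}
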